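# Uniqueness versus the h-principle for a semilinear parabolic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of
$$
\text{(P)}\qquad \partial_tu=D_1\Delta u+v^p,\quad \partial_tv=D_2\Delta v+u^q\quad\text{in }\mathbb R^N\times(0,T),\qquad (u(0),v(0))=(\mu,\nu),
$$
where $\mu,\nu$ are Radon measures, $D_1,D_2>0$, $0<p\le q$ and $pq>1$. We prove that solutions are determined by their initial data if and only if $(q+1)/(pq-1)>N/2$. In that range every solution is also classical. In the remaining range we prove an h-principle. If $p<q$, the closure of the set of solutions with a fixed subthreshold datum consists exactly of the pairs that satisfy the first equation and are supersolutions of the second. Moreover, a generic solution is unbounded in every open set. The analogous statement holds for the Fujita equation.

## 1. Introduction

Let $N\ge1$ and let $D_1,D_2,p,q$ be as above. The scaling exponents of problem (P) are
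$$
\alpha:=\frac{p+1}{pq-1},\qquad \beta:=\frac{q+1}{pq-1}.
$$
Note that $q>1$, $\alpha\le\beta$, $p\beta=\alpha+1$ and $q\alpha=\beta+1$.

Let $G$ be the Gauss kernel, $S(t)$ the heat semigroup, and $S_i(t):=S(D_it)$. For a nonnegative function or measure $F$ on $\mathbb R^N\times[0,T)$, put
$$
[K_iF](x,t):=\int_{\mathbb R^N\times[0,t)}G(x-y,D_i(t-s))\,dF(y,s).
$$
All data and solutions are nonnegative. We write $z=(u,v)$, and inequalities between pairs hold componentwise.

**Definition 1.1.** Let $u,v$ be measurable and almost everywhere finite in $\mathbb R^N\times(0,T)$.

1. The pair $z$ is a *relaxed solution* to (P) if, for some Radon measure $h\ge0$ on $\mathbb R^N\times[0,T)$,
$$
u=S_1(t)\mu+K_1v^p,\qquad v=S_2(t)\nu+K_2u^q+K_2h\qquad\text{a.e.}\tag{1.1}
$$
It is a *solution* if $h=0$.
2. The pair $z$ is *regular* if it is bounded in $\mathbb R^N\times[\delta,T']$ whenever $0<\delta<T'<T$. By Schauder theory, regular solutions are classical.
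3. The datum $(\mu,\nu)$ is *strictly admissible* in $(0,T)$ if, for some $c>1$, there is a solution in $\mathbb R^N\times(0,T)$ with datum $(c\mu,c\nu)$.

This notion of solution is the one used by Fujishima and Ishige [8, 9] and by Fujishima, Ishige and Kawakami [10]. Those papers give necessary conditions and sharp sufficient conditions for existence. They distinguish the cases

- (A): $\beta<N/2$;
- (B): $\beta=N/2$ and $p<q$;
- (C): $\beta=N/2$ and $p=q$;
- (D), (E), (F): three subcases of $\beta>N/2$.

They leave open whether the initial trace determines the solution, and whether all solutions are smooth. The closest results on these questions are the following.

1. For $D_1=D_2$, Escobedo and Herrero [7] proved uniqueness of classical solutions with bounded continuous data. They also showed in [6] that $\beta=N/2$ is the Fujita curve of the system.
2. For $\partial_tu=\Delta u+u^p$, Haraux and Weissler [12] constructed a positive self-similar solution with zero trace for Sobolev subcritical $p>1+2/N$. Other nonuniqueness results are in [1, 11, 14].
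3. Torebek [17] recently treated $p=1+2/N$. In bounded domains he placed finitely many point singularities on top of any bounded datum, answering questions of Brezis and Cazenave [2].

The constructions in 2 and 3 are based on particular singular profiles. Here we decide uniqueness and regularity for all $N,p,q,D_1,D_2$. When uniqueness fails and $p<q$, we also identify the closure of the whole solution set.

**Theorem 1.1.** *Consider cases (D), (E) and (F). For any Radon measures $\mu,\nu$ and any $T\in(0,\infty]$, problem (P) has at most one solution in $\mathbb R^N\times(0,T)$, and this solution is regular.*

Let $L_c^+$ be the set of bounded, nonnegative, compactly supported functions, and set
$$
[z]_t:=t^\alpha\|u(t)\|_\infty+t^\beta\|v(t)\|_\infty .
$$
The next theorem shows that, in the other cases, an arbitrary part of the initial datum can be concealed from the initial trace.

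**Theorem 1.2.** *Consider cases (A), (B) and (C). There is $e=(e_1,e_2)\in[0,1]^2$ with $e_1+e_2=1$, depending only on $N,p,q,D_1,D_2$, with the following property.*

*Let $T<\infty$, let $z_0$ be a bounded datum, and let $\eta\in L_c^+$. Assume that (P) with datum $z_0+\eta e$ has a bounded solution $z^*$ in $\mathbb R^N\times(0,T)$. Then, for every $\varepsilon>0$, there is a regular solution $z$ with datum $z_0$ such that*
$$
\sup_{0<t\le T}[z-z^*]_t\le\varepsilon .
$$
*One can take $e=(0,1)$ if $p<q$, and $e=(\frac12,\frac12)$ if $p=q$ and $D_1=D_2$.*

Our main result is the following. Let $X:=L^1_{\rm loc}(\mathbb R^N\times[0,T))^2$.

**Theorem 1.3.** *Assume $\beta\le N/2$, $p<q$ and $T<\infty$. Let $(\mu,\nu)$ be strictly admissible in $(0,T)$. Denote by $\mathcal S$ and $\mathcal R$ the sets of solutions and of relaxed solutions with this datum.*

1. *The closure of $\mathcal S$ in $X$ is $\mathcal R$.*
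2. *The set of solutions for which both $u$ and $v$ are essentially unbounded in every nonempty open subset of $\mathbb R^N\times(0,T)$ is residual in $\mathcal R$.*

**Corollary 1.1.** *The following are equivalent:*

- *(a) $\beta>N/2$;*
- *(b) solutions are uniquely determined by their data;*
- *(c) the only regular solution with datum $(0,0)$ is zero;*
- *(d) every solution is regular.*

*If $\beta\le N/2$ and $T<\infty$, every strictly admissible datum has uncountably many solutions.*

**Corollary 1.2.** *Let $p\ge1+2/N$ and $T<\infty$. Let $\mu$ be strictly admissible for $\partial_tu=\Delta u+u^p$, and let $K$ be $K_1$ with $D_1=1$. Then the $L^1_{\rm loc}$ closure of the set of solutions with datum $\mu$ is the set of all almost everywhere finite $u\ge0$ such that*
$$
u=S(t)\mu+Ku^p+Kh\quad\text{for some Radon measure }h\ge0 .
$$
*Solutions that are essentially unbounded in every open set are residual in this set.*

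To our knowledge, Theorem 1.2 and Corollary 1.2 are new even for the scalar equation.

The proof uses no self-similar profile. We replace a given amount of mass by a dilute array of small bumps whose total mass is smaller by a fixed factor. The reaction restores the missing mass almost instantly. We then repeat the replacement infinitely many times.

The scheme of relaxation, iteration and Baire category is borrowed from convex integration, in the form used by De Lellis and Székelyhidi [5]. Dilute arrays that leave an extra term in the limit go back to Cioranescu and Murat [4]. Elliptic weak solutions with large singular sets were constructed by Pacard [15].

Section 2 collects preliminary lemmas. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. Theorem 1.3 and the corollaries are proved in Section 5. Section 6 discusses the scope of the results.

## 2. Preliminaries

After a dilation in $x$ we may assume $\max\{D_1,D_2\}=1$. Then $G(x,D_it)\le CG(x,t)$. For a datum $z_0=(a,b)$, write $\mathbf S(t)z_0:=(S_1(t)a,S_2(t)b)$.

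We always represent a relaxed solution by the right-hand sides of (1.1). It is then lower semicontinuous. By the semigroup property, the equations can be restarted at any positive time.

### 2.1. Supersolutions

Let $\sigma\ge1$. A lower semicontinuous, almost everywhere finite pair $z$ is a *$\sigma$-supersolution* with datum $(\mu,\nu)$ if, for all $0\le s<t<T$,
$$
\begin{aligned}
u(t)&\ge S_1(t-s)u(s)+\sigma\int_s^tS_1(t-r)v(r)^p\,dr,\\
v(t)&\ge S_2(t-s)v(s)+\sigma\int_s^tS_2(t-r)u(r)^q\,dr,
\end{aligned}
$$
where $z(0):=(\mu,\nu)$. Relaxed solutions are $1$-supersolutions. We use three facts.

**(S1)** If a $1$-supersolution exists, the Picard iterates starting from zero increase to the minimal solution. This solution lies below every $1$-supersolution. Only the inequalities with $s=0$ are needed for this; see [10, Section 2.1].

**(S2)** Let $(u,v)$ solve (P) with datum $(\sigma^\alpha\mu,\sigma^\beta\nu)$. Then $(\sigma^{-\alpha}u,\sigma^{-\beta}v)$ solves the system with both nonlinearities multiplied by $\sigma$, with datum $(\mu,\nu)$. Hence a strictly admissible datum has a $\sigma$-supersolution for some $\sigma>1$.

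**(S3)** Let $T<\infty$ and $1\le\sigma'<\sigma$. If $z$ is a $\sigma$-supersolution, then $z+\zeta$ is a $\sigma'$-supersolution for suitable pairs $\zeta=\zeta(t)$. These can be chosen arbitrarily small and with a positive lower bound on $[0,T]$.

For (S3), use the elementary inequality
$$
\sigma'(a+b)^r\le\sigma a^r+Cb^r\qquad(a,b\ge0,\ r\in\{p,q\}),\tag{2.1}
$$
and take $\zeta=(A(L-t)^{-\alpha},B(L-t)^{-\beta})$ with $L$ large. Here $A,B>0$ are chosen so that $\zeta_1'=C\zeta_2^p$ and $\zeta_2'=C\zeta_1^q$.

### 2.2. Mass estimates

The following bounds are of the type obtained in [8]. We include a short proof.

**Lemma 2.1.** *Let $z$ be a $1$-supersolution, and let $t\ge0$ and $t+4r^2\le T$. Then*
$$
\|S_1(r^2)u(t)\|_\infty\le Cr^{-2\alpha},\qquad \|S_2(r^2)v(t)\|_\infty\le Cr^{-2\beta}.\tag{2.2}
$$
*If $z$ is a relaxed solution, the measure $F:=\nu\otimes\delta_0+u^q+h$ satisfies*
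$$
F\big(B(x,r)\times[t,t+r^2]\big)\le Cr^{N-2\beta},\qquad x\in\mathbb R^N,\tag{2.3}
$$
*and $\mu\otimes\delta_0+v^p$ satisfies the same bound with $\alpha$ in place of $\beta$. The constant depends only on $N,p,q,D_1,D_2$.*

**Proof.** By translation and scaling, let $x=0$, $t=0$ and $r=1$. Put $B:=B(0,1)$ and $t_k:=3-2^{-k}$.

Suppose $v\ge A_k$ in $B\times(t_k,4)$. The first inequality for supersolutions gives $u\ge c2^{-k}A_k^p$ in $B\times(\frac{t_k+t_{k+1}}2,4)$. The second then gives
$$
v\ge A_{k+1}:=c2^{-k(q+1)}A_k^{pq}\quad\text{in }B\times(t_{k+1},4).
$$
If $A_0$ is large, then $A_k\to\infty$, which contradicts finiteness almost everywhere. Thus $\inf_{B\times(2,4)}v\le C$. The same argument applies to $u$.

The heat kernels from $B\times[0,1]$ to $B\times(2,4)$ are bounded below. This gives the bounds on the measures, and also $\int_B(u(0)+v(0))\le C$. Covering $\mathbb R^N$ by unit balls and using Gaussian decay, we obtain (2.2). $\square$

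### 2.3. Bounded solutions

The next observation lets us treat $p<1$. The quantity $v(x,t)^{1/q}$ is an $L^q$ norm of the pair $(b^{1/q},u)$, where $b$ is the datum of $v$. The underlying measure depends only on $(x,t)$.

Let $z_1,z_2$ be solutions with data $(a_1,b_1)$ and $(a_2,b_2)$. Minkowski's inequality and $pq>1$ give
$$
\begin{gathered}
|v_1^{1/q}-v_2^{1/q}|^q\le W:=S_2(t)|b_1-b_2|+K_2|u_1-u_2|^q,\\
|v_1^p-v_2^p|\le pq\,(v_1+v_2)^{p-\frac1q}\,W^{\frac1q}.
\end{gathered}\tag{2.4}
$$
If $b_1=b_2$ is a measure, (2.4) holds with $W=K_2|u_1-u_2|^q$.

**Lemma 2.2.**

1. *A datum bounded by $M$ has a solution bounded by $M+1$ up to a time $t_0(M)>0$.*
2. *Let $z$ be a solution in $\mathbb R^N\times(0,T]$ bounded by $M$, and let $\varepsilon>0$. There is $\rho=\rho(M,T,\varepsilon)>0$ such that every datum within $L^\infty$ distance $\rho$ of the datum of $z$ has a solution within $L^\infty$ distance $\varepsilon$ of $z$ on $(0,T]$.*
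3. *Bounded solutions are unique, and hence minimal.*

**Proof.** For assertion 1, use $M+Ct$ as a supersolution in both components.

Now consider two solutions bounded by $M+2$ whose data differ by at most $\rho\le1$. By (2.4), the function $y(t):=\|u_1(t)-u_2(t)\|_\infty^q$ satisfies
$$
y(t)\le C\rho+C\int_0^ty(s)\,ds .
$$
Gronwall's inequality and (2.4) show that both differences are $O(\rho^{1/q})$. This proves assertion 3. Together with assertion 1 and continuation in time, it proves assertion 2. $\square$

The next lemma is a system analogue of a result of Brezis, Cazenave, Martel and Ramiandrisoa [3], with a different proof.

**Lemma 2.3.** *If a $\sigma$-supersolution $\bar z$ exists for some $\sigma>1$, then the minimal solution $z$ is regular.*

**Proof.** *Step 1.* For $\lambda\in(0,1]$, let $H(\lambda)$ be the statement that
$$
u\le C+\lambda^\alpha\bar u,\qquad v\le C+\lambda^\beta\bar v
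$$
on every strip $\mathbb R^N\times[\delta,T']$, with $C$ depending on $\lambda,\delta,T'$. Clearly $H(1)$ holds.

Assume $H(\lambda)$, and restart the equations at time $\delta/2$. By (2.1) and (2.2), on $[\delta,T']$ we have
$$
u\le C+\sigma^{1/2}\lambda^{p\beta}K_1\bar v^p\le C+\sigma^{-1/2}\lambda^\alpha\bar u .
$$
Similarly $v\le C+\sigma^{-1/2}\lambda^\beta\bar v$. Hence $H(\sigma^{-1/(2\beta)}\lambda)$ holds, and so $H(\lambda)$ holds for arbitrarily small $\lambda$.

Apply (2.2) to $\bar z$. It follows that for each $\varepsilon>0$ there is $s_0>0$ such that
$$
s^\alpha\|S_1(s)u(t)\|_\infty+s^\beta\|S_2(s)v(t)\|_\infty\le\varepsilon,\qquad 0<s\le s_0,\quad t\in[\delta,T'].\tag{2.5}
$$

*Step 2.* Put $B:=2^{\beta+1}A^q$. Since $pq>1$, we can choose $A>0$ so small that $2^{\alpha+1}B^p\le A$. Take $\varepsilon:=\min\{A^q,B^p\}$ in (2.5).

Fix $t_1\ge\delta$. We claim that the Picard iterates $z_n\le z$ satisfy
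$$
u_n(t_1+s)\le As^{-\alpha},\qquad v_n(t_1+s)\le Bs^{-\beta}\qquad(0<s\le s_0,\ t_1+s\le T').
$$
This is clear for the zero iterate. Suppose it holds for $n$. Restarting at $t_1+s/2$ gives
$$
u_{n+1}(t_1+s)\le2^\alpha(\varepsilon+B^p)s^{-\alpha},\qquad v_{n+1}(t_1+s)\le2^\beta(\varepsilon+A^q)s^{-\beta},
$$
which proves the claim for $n+1$. Letting $n\to\infty$, we see that $z$ is bounded on $[2\delta,T']$. $\square$

## 3. Proof of Theorem 1.1

Fix $T'<T$ and put $\gamma:=2/(N+2)$. For an interval $I\subset(0,T')$, set
$$
\|F\|_{r,I}:=\sup_{x\in\mathbb R^N}\|F\|_{L^r(B(x,1)\times I)}.
$$
Let $r,s\in[1,\infty]$ satisfy $1/r-1/s<\gamma$. If $F$ vanishes before the interval $I$, Young's inequality and Gaussian decay give
$$
\|K_iF\|_{s,I}\le C|I|^{\epsilon}\|F\|_{r,I}\tag{3.1}
$$
for some $\epsilon>0$. For $r=1$ this also holds for measures.

The assumption $\beta>N/2$ is equivalent to
$$
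p(1-\gamma)-\gamma<\frac1q.\tag{3.2}
$$
Since $\beta\le1/(p-1)$ when $p>1$, it also implies $p(1-\gamma)<1$. Hence we can choose $r$ with
$$
\max\{1,p\}\le r<\frac1{1-\gamma},\qquad \frac pr-\frac1q<\gamma .
$$
By (2.3) and (3.1), every solution satisfies $\|u\|_{q,(0,T')}+\|v\|_{r,(0,T')}<\infty$.

*Step 1: uniqueness.* Let $z_1,z_2$ be solutions with the same datum. Suppose that they agree before $t_0\ge0$, and put $I:=(t_0,t_0+\tau)$. By (3.1), (2.4) and Hölder's inequality,
$$
\begin{aligned}
\|u_1-u_2\|_{q,I}&\le C\tau^\epsilon\|v_1^p-v_2^p\|_{r/p,I}\\
&\le C\tau^\epsilon\|v_1+v_2\|_{r,I}^{p-1/q}\,\big\|K_2|u_1-u_2|^q\big\|_{r,I}^{1/q}\le C\tau^\epsilon\|u_1-u_2\|_{q,I}.
\end{aligned}
$$
The constant does not depend on $t_0$. For small $\tau$ we get $u_1=u_2$ on $I$, and then $v_1=v_2$ on $I$. Finitely many such steps cover $(0,T')$.

*Step 2: regularity.* We use an alternating bootstrap in the spirit of [16]. Let $\xi\in(0,1]$, and suppose that $\|u^q\|_{1/\xi,(\delta,T')}<\infty$ for every $\delta>0$. This is true for $\xi=1$.

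Restart the equations at positive times; the linear parts are bounded by (2.2). Applying (3.1) to $v$ and then to $u$, we obtain the same property for every $\xi'\le1$ with
$$
\xi'>\Phi(\xi):=q\big(p(\xi-\gamma)_+-\gamma\big)_+ .
$$
The function $\Phi$ is convex, $\Phi(0)=0$, and $\Phi(1)<1$ by (3.2). Thus $\Phi(\xi)\le\Phi(1)\xi$, and after finitely many steps $\xi<\gamma$. Then (3.1) shows that $v$ is bounded on $[\delta,T']$ for every $\delta>0$. The same follows for $u$. $\square$

## 4. Proof of Theorem 1.2

Throughout this section $\beta\le N/2$, and $\theta:=\min\{p,1\}$. Note that $\theta q>1$.

### 4.1. A bump that gains mass

For $m\in(0,1)$, let $\tau:=m^{2/N}$. For $0<\lambda\le\sqrt\tau$, put
$$
\phi:=\frac{m\,\chi_{B(0,\lambda)}}{|B(0,\lambda)|},\qquad w(x,t):=mG(x,t+\lambda^2).
$$
The supersolutions below are built from powers of a solution of the heat equation, as in [13].

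**Lemma 4.1.** *For each $\varepsilon>0$ there exist $\kappa>0$, a vector $e_\varepsilon\in[0,1]^2$ whose entries sum to $1$, and sequences $m=m_n\to0$ and $\lambda=\lambda_n$ with the following properties.*

*For $\sigma\ge1$ close to $1$, consider the system with both nonlinearities multiplied by $\sigma$ and with datum $\phi e_\varepsilon$. It has a minimal solution $Z^\sigma=(U^\sigma,V^\sigma)$ in $\mathbb R^N\times(0,\tau]$, and*
$$
U^\sigma\le Cw^\theta,\qquad V^\sigma\le Cw,\qquad [Z^\sigma]_t\le\varepsilon,\tag{4.1}
$$
*with $C$ independent of $n$. Moreover, the limit*
$$
M^\sigma:=\lim_{n\to\infty}\frac1m\int_{\mathbb R^N} Z^\sigma(x,\tau)\,dx
$$
*exists, and $M^\sigma\to M^1=(1+\kappa)e_\varepsilon$ as $\sigma\to1$.*

*If $p<q$, then $e_\varepsilon=(0,1)$. If $p=q$ and $D_1=D_2$, then $e_\varepsilon=(\frac12,\frac12)$.*

**Proof.** *Step 1: choice of $\lambda$.* Put $\rho(t):=(t+\lambda^2)^{1/2}$ and $\omega(t):=m\rho(t)^{-N}$, so that $w\le\omega$. Define
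$$
I(t):=\begin{cases}\displaystyle\int_0^t\omega(s)^{p-\theta}\,ds&\text{if }p<q,\\[2mm] 1&\text{if }p=q,\end{cases}\qquad\quad J:=\int_0^\tau\omega^{\theta q-1}I^q\,dt .
$$
If $\lambda=\sqrt\tau$, then $\omega\le1$ and $J\le\tau$.

We claim that $J\to\infty$ as $\lambda\to0$ for fixed $m$. If $p<q$, then $J\ge\int_0^\tau t^q\omega^{pq-1}dt$. If $p=q$, then $J=\int_0^\tau\omega^{p-1}dt$. In both cases the limiting integral diverges at $t=0$, because $\beta\le N/2$.

Fix a small $\delta\in(0,1)$. For every small $m$, choose $\lambda$ so that $J=\delta$.

Put $k:=pq-1$ if $p<q$, and $k:=p-1$ if $p=q$. Restricting the integral $J$ to $(0,\lambda^2)$ gives $(\lambda^{2\beta}\omega(0))^k\le C\delta$. Using $2\beta\le N$ again, we obtain
$$
\omega(t)\le\omega(0)\big(\lambda/\rho(t)\big)^{2\beta}\le C\delta^{1/k}t^{-\beta}.
$$
If $p<q$, then $(p-\theta)\beta<1$. Hence, in all cases,
$$
t^\alpha\omega^\theta I+t^\beta\omega\le C\delta^{\theta/k}.\tag{4.2}
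$$
Furthermore, if $p<q$,
$$
I(\tau)\to0,\qquad \int_0^\tau\omega^{p-1}dt\to0\qquad\text{as }m\to0.\tag{4.3}
$$
For $p\ge1$ this follows from $(p-1)\beta<1$. For $p<1$ it follows from $I(t)=t$ and $\omega\ge2^{-N/2}$ on $(0,\tau)$.

*Step 2: upper bounds.* Let $E:=\{0\}\times[0,4]$ if $p<q$, and $E:=[0,4]^2$ if $p=q$. We have $4S_i(t)\phi\le C_1w$ for some constant $C_1$.

Suppose $p<q$, and put $\bar V:=2C_1w$. Since $S(t-s)w(s)=w(t)$, Jensen's inequality gives
$$
K_1\bar V^p\le C\int_0^t\omega(s)^{p-\theta}S(t-s)w(s)^\theta\,ds\le Cw^\theta I=:\bar U,\qquad K_2\bar U^q\le CJw=C\delta w .
$$
If $p=q$, take $\bar U=\bar V=2C_1w$; then $K_i\bar V^p\le C\delta w$.

Thus, for small $\delta$ and all $\xi\in E$, the minimal solution $Z_\xi=(U_\xi,V_\xi)$ of (P) with datum $\phi\xi$ satisfies
$$
U_\xi\le Cw^\theta I,\qquad V_\xi\le Cw\qquad\text{on }(0,\tau].\tag{4.4}
$$
By (4.2), we may fix $\delta$ so small that $[Z_\xi]_t\le\varepsilon$.

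*Step 3: the gain of mass.* We have $m^{-1}\int Z_\xi(\tau)\,dx=\xi+A(\xi)$, where
$$
A(\xi):=\frac1m\left(\int_0^\tau\!\!\int V_\xi^p\,dx\,dt,\ \int_0^\tau\!\!\int U_\xi^q\,dx\,dt\right).
$$
By (4.4), $A_2\le C\delta$ and $A_1\le C\int_0^\tau\omega^{p-1}dt$. Hence $A$ is bounded, and $A_1\to0$ if $p<q$.

For the lower bound we use
$$
S_i(t-s)\chi_{B(0,\rho(s))}\ge c\big(\rho(s)/\rho(t)\big)^N\quad\text{in }B(0,\rho(t)),\qquad 0\le s<t.\tag{4.5}
$$
To see this, note that $\rho(t)-\rho(s)\le\sqrt{t-s}$. So, for $|x|\le\rho(t)$, the ball $B(0,\rho(s))$ contains a ball of radius $\min\{\rho(s),\sqrt{t-s}\}$ lying within distance $3\sqrt{t-s}$ of $x$.

In particular, $S_i(t)\phi\ge c\,\omega(t)$ in $B(0,\rho(t))$. If $p=q$, this gives
$$
A_1(\xi)\ge c\delta\xi_2^p,\qquad A_2(\xi)\ge c\delta\xi_1^p.\tag{4.6}
$$
If $p<q$ and $\xi=(0,1)$, then (4.5) gives, in $B(0,\rho(t))$,
$$
U_\xi\ge c\,\omega(t)\int_0^t\omega(s)^{p-1}ds\ge c\,\omega(t)^\theta I(t).
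$$
For $p<1$, the last inequality is obtained by integrating over $(t/2,t)$ only. Therefore $A_2(0,1)\ge c\delta$.

*Step 4: choice of $e_\varepsilon$.* Recall that $V^{1/q}$ is an $L^q$ norm of $((\xi_2\phi)^{1/q},U)$, and that $V^p=(V^{1/q})^{pq}$. By induction, the Picard iterates of $U_\xi$ and of $V_\xi^p$ are nondecreasing convex functions of $(\xi_1,\xi_2^{1/q})$. Hence so are $A_1$ and $A_2$.

Since these functions are uniformly bounded on $E$, they are equicontinuous on $E\cap[0,2]^2$. Along a sequence $m_n\to0$, they converge there uniformly to a continuous map $A^\infty$.

We look for $e_\varepsilon$ and $\kappa>0$ with $A^\infty(e_\varepsilon)=\kappa e_\varepsilon$. If $p<q$, Step 3 shows that $e_\varepsilon=(0,1)$ works. If $p=q$, then by (4.6) the function
$$
s\mapsto(1-s)A_1^\infty(s,1-s)-sA_2^\infty(s,1-s)
$$
is positive at $s=0$ and negative at $s=1$. Any zero $s$ gives $e_\varepsilon=(s,1-s)$, and $\kappa>0$ by (4.6). If $D_1=D_2$, we can take $s=1/2$ by symmetry.

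Finally, let $\xi=(\sigma^\alpha e_{\varepsilon,1},\sigma^\beta e_{\varepsilon,2})$ and $Z^\sigma:=(\sigma^{-\alpha}U_\xi,\sigma^{-\beta}V_\xi)$. The lemma follows from (S2), (4.3), (4.4) and the continuity of $A^\infty$. $\square$

### 4.2. Concealing a fixed fraction of the mass

**Lemma 4.2.** *Let $\varepsilon,\kappa,e_\varepsilon$ be as in Lemma 4.1. Let $z_0$ be a bounded datum and let $\eta\in L_c^+$. Let $z$ be a bounded solution in $\mathbb R^N\times(0,T]$ with datum $z_0+\eta e_\varepsilon$.*

*Then there are $\eta_n\in L_c^+$ and bounded solutions $z_n$ in $\mathbb R^N\times(0,T]$ with data $z_0+\eta_ne_\varepsilon$ such that*

1. *$\int\eta_n\to(1+\kappa)^{-1}\int\eta$;*
2. *$z_n\to z$ uniformly in $\mathbb R^N\times[\delta,T]$ for each $\delta>0$;*
3. *$\limsup_{n\to\infty}\sup_{0<t\le T}[z_n-z]_t\le\varepsilon$.*

**Proof.** We may assume $\eta\ne0$. Constants may depend on $z_0$ and $\eta$, but not on $n$.

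*Step 1: the array.* Define $\ell$ by $\ell^N\|\eta\|_\infty=(1+\kappa)m$. Then $\ell$ is a fixed multiple of $\sqrt\tau$.

Divide $\mathbb R^N$ into half-open cubes of side $L\ell$, where the integers $L=L_n$ satisfy $L\to\infty$ and $L\ell\to0$. In each cube $Q$, select
$$
\left\lfloor\frac1{(1+\kappa)m}\int_Q\eta\,dx\right\rfloor\le L^N
$$
points of $\ell\mathbb Z^N$. The selected points $x_j$ lie in a fixed compact set, and
$$
(1+\kappa)m\sum_j\delta_{x_j}\rightharpoonup\eta\,dx.\tag{4.7}
$$
For a function $F$, write $F_j:=F(\cdot-x_j)$ and $\Sigma F:=\sum_jF_j$. Put $\eta_n:=\Sigma\phi$. Assertion 1 follows from (4.7).

For $t\le\tau$ and any $k\ge N$, we have $w(x,t)\le C_k(\sqrt\tau/|x|)^k$. If $x_i$ is a selected point nearest to $x$, then $|x-x_j|\ge|x_i-x_j|/2$. Therefore, for each $r>0$,
$$
\sum_{j\ne i}w_j(x,t)^r\le C_r,\qquad 0<t\le\tau.\tag{4.8}
$$

*Step 2: the bumps decouple.* Let $z_n$ be the minimal solution with datum $z_0+\eta_ne_\varepsilon$. Fix $\sigma>1$ close to $1$. We show that, for large $n$,
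$$
\Sigma Z^1-Ct\le z_n-\mathbf S(t)z_0\le\Sigma Z^\sigma+C_\sigma t\qquad\text{on }(0,\tau].\tag{4.9}
$$
Put $\bar z:=\mathbf S(t)z_0+\Sigma Z^\sigma+C_\sigma t$. As long as $C_\sigma\tau\le1$, (4.1) and (4.8) give
$$
\bar z(x,t)\le Z_i^\sigma(x,t)+C,
$$
with $C$ independent of $C_\sigma$. By (2.1), we can choose $C_\sigma$ so that
$$
\bar v^p\le\sigma\,\Sigma(V^\sigma)^p+C_\sigma,\qquad \bar u^q\le\sigma\,\Sigma(U^\sigma)^q+C_\sigma .
$$
Thus $\bar z$ is a supersolution for large $n$, and the upper bound follows.

For the lower bound, note that $z_n\ge Z^1_j$ for every $j$. By (4.1) and (4.8),
$$
v_n^p\ge\Sigma(V^1)^p-C,\qquad u_n^q\ge\Sigma(U^1)^q-C.
$$
Inserting these inequalities in (1.1) gives the lower bound in (4.9).

In particular, each $z_n$ is bounded on $(0,\tau]$. Since $w(\cdot,\tau)\le1$, we also obtain a constant $M$ independent of $n$ such that
$$
z_n(\tau)\le M,\qquad \sup_{0<t\le\tau}[z_n]_t\le\varepsilon+o(1).\tag{4.10}
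$$

*Step 3: passage to the limit.* By (4.1),
$$
m^{-1}Z^\sigma(x,\tau)\le C\tau^{-N/2}e^{-\theta|x|^2/(8\tau)}.
$$
Hence $m^{-1}Z^\sigma(\tau)$ concentrates at the origin, with limiting mass $M^\sigma$. By (4.7), for each fixed $t>0$,
$$
\mathbf S(t)\Sigma Z^\sigma(\tau)\to(1+\kappa)^{-1}\mathbf S(t)(\eta M^\sigma)\quad\text{uniformly in }\mathbb R^N.
$$
In (4.9), let $n\to\infty$ and then $\sigma\to1$. We obtain
$$
\mathbf S(t)z_n(\tau)\to\mathbf S(t)(z_0+\eta e_\varepsilon)\quad\text{uniformly in }\mathbb R^N.\tag{4.11}
$$

By (4.10) and Lemma 2.2, $z_n$ continues to $[\tau,\tau+t_0(M)]$ and is bounded there by $M+1$. For $t\le t_0(M)$ we thus have
$$
z_n(\tau+t)=\mathbf S(t)z_n(\tau)+O(t),\qquad z(\tau+t)=\mathbf S(\tau+t)(z_0+\eta e_\varepsilon)+O(\tau+t).
$$
By (4.11),
$$
\limsup_{n\to\infty}\|z_n(\tau+t)-z(\tau+t)\|_\infty\le Ct .
$$
Choose $t$ small and apply Lemma 2.2 from time $\tau+t$. This shows that $z_n$ is bounded up to time $T$, and it proves assertion 2.

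For assertion 3, use (4.10) on $(0,\tau]$, the bound $M+1$ on $[\tau,\delta]$ with $\delta$ small, and assertion 2 on $[\delta,T]$. $\square$

### 4.3. The iteration

**Proof of Theorem 1.2.** Let $e$ be a limit of $e_\varepsilon$ along a sequence $\varepsilon\to0$. By Lemma 2.2, the solutions with data $z_0+\eta e_\varepsilon$ converge uniformly to $z^*$ along this sequence.

It therefore suffices to prove the following. Fix $\varepsilon\le1$ and let $z^0$ be the bounded solution with datum $z_0+\eta e_\varepsilon$. Then there is a solution $z$ with datum $z_0$ such that $[z-z^0]_t\le4\varepsilon$ on $(0,T]$.

Put $\eta_0:=\eta$ and $t_{-1}:=T$. Suppose that $\eta_k\in L_c^+$ and a bounded solution $z^k$ with datum $z_0+\eta_ke_\varepsilon$ have been chosen. Since $z^k$ is bounded, there is $t_k<t_{k-1}/2$ such that
$$
\|z^k(t_k)-\mathbf S(t_k)(z_0+\eta_ke_\varepsilon)\|_\infty\le2^{-k},\qquad [z^k-z^0]_t\le\varepsilon\quad(0<t\le t_k).\tag{4.12}
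$$
By Lemma 4.2, we can choose $\eta_{k+1}$ and $z^{k+1}$ such that
$$
\int\eta_{k+1}\le\frac1{1+\kappa/2}\int\eta_k,\qquad \sup_{0<t\le T}[z^{k+1}-z^k]_t\le2\varepsilon,
$$
$$
\|z^{k+1}(t)-z^k(t)\|_\infty+[z^{k+1}-z^k]_t\le2^{-k}\varepsilon\qquad(t_k\le t\le T).
$$
The sequence $z^k$ converges uniformly on each strip $[t_j,T]$. Call the limit $z$. For $t\in[t_{k+1},t_k]$,
$$
[z-z^0]_t\le[z^k-z^0]_t+[z^{k+1}-z^k]_t+\sum_{j>k}[z^{j+1}-z^j]_t\le4\varepsilon .
$$
The same bound holds on $[t_0,T]$.

It remains to identify the datum of $z$. The pair $z$ satisfies the integral equations starting from each $t_k$. Write $z_0=(a,b)$. By (4.12), for $t>t_k$,
$$
u(t)=S_1(t)(a+e_{\varepsilon,1}\eta_k)+O(2^{-k})+\int_{t_k}^tS_1(t-s)v(s)^p\,ds .
$$
We have $\|S_1(t)\eta_k\|_\infty\le Ct^{-N/2}\int\eta_k\to0$. By monotone convergence, $u=S_1(t)a+K_1v^p$. In the same way, $v=S_2(t)b+K_2u^q$. $\square$

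## 5. Proofs of Theorem 1.3 and the corollaries

### 5.1. Closedness of the relaxed problem

**Lemma 5.1.** *Let $p<q$. Then $\mathcal R$ is closed in $X$. Moreover, if $z_n,z\in\mathcal R$ and $v_n\to v$ locally in measure, then $z_n\to z$ in $X$.*

**Proof.** Fix $T'<T$. Write $v=K_2F$ with $F$ as in Lemma 2.1. For large $k$, let $v^{(k)}$ be the contribution of the time lags $4^{-k-1}<t-s\le4^{-k}$. The contribution of the larger lags is bounded.

By (2.3), in the uniformly local norms on $(0,T')$,
$$
\|v^{(k)}\|_\infty\le C4^{k\beta},\qquad \|v^{(k)}\|_{1}\le C4^{-k}.
$$
Interpolating and summing over $k$, we obtain
$$
\sup_{z\in\mathcal R}\|v\|_{r,(0,T')}<\infty\qquad\text{for }1\le r<1+\frac1\beta .\tag{5.1}
$$
Since $p<q$, we have $p=(1+\alpha)/\beta<1+1/\beta$.

Suppose that $z_n\in\mathcal R$ and $v_n\to v$ locally in measure. By (5.1) and Vitali's theorem, $v_n\to v$ and $v_n^p\to v^p$ in $L^1_{\rm loc}$. The uniformly local bound (5.1) and Gaussian decay then give
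$$
u_n\to S_1(t)\mu+K_1v^p\quad\text{in }L^1_{\rm loc}.
$$
This proves the second assertion. It also shows that the first equation passes to limits in $X$.

Now let $z_n\to z$ in $X$. By (2.3), a subsequence of the measures $F_n$ converges vaguely on $\mathbb R^N\times[0,T)$ to a measure $F$. Testing against compactly supported functions, and using (2.3) to control the Gaussian tails, we get $v=K_2F$. By Fatou's lemma, $F\ge\nu\otimes\delta_0+u^q$. Hence $z\in\mathcal R$. $\square$

### 5.2. Proof of Theorem 1.3

By Lemma 5.1, $\overline{\mathcal S}\subset\mathcal R$. Let $\bar z\in\mathcal R$. We show that $\bar z\in\overline{\mathcal S}$.

*Step 1: approximation by strict supersolutions.* By (S2) and (S3), there is a positive $\sigma$-supersolution $z^\sigma$ with datum $(\mu,\nu)$, for some $\sigma>1$. For $s\in(0,1)$, Hölder's inequality shows that
$$
\big(\bar u^{1-s}(u^\sigma)^s,\ \bar v^{1-s}(v^\sigma)^s\big)
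$$
is a $\sigma^s$-supersolution with the same datum. It converges to $\bar z$ almost everywhere as $s\to0$.

Add a small $\zeta$ as in (S3). We obtain positive $\sigma'$-supersolutions $\hat z$, with $\sigma'>1$ depending on $\hat z$, that approximate $\bar z$ locally in measure.

*Step 2: approximation by solutions with jumps.* Fix such a pair $\hat z$, an integer $L\ge2$, and $R>0$. Put $t_j:=jT/L$. We define $y=(u_y,v_y)$ as follows.

On $(0,t_1]$, let $y$ be the minimal solution with datum $(\mu,\nu)$. For $1\le j<L$, set
$$
\eta_j:=\Big[\min\{\hat v(t_j),R\}\chi_{B(0,R)}-v_y(t_j)\Big]_+\in L_c^+ .
$$
On the next time interval, let $y$ be the minimal solution with datum $y(t_j)+(0,\eta_j)$.

By induction, these data lie below $\hat z(t_j)$, so $y\le\hat z$. By Lemmas 2.2 and 2.3, $y$ is regular. Moreover $y\in\mathcal R$, with $h=\sum_j\eta_j\otimes\delta_{t_j}$.

For $t_j<t<t_{j+1}$ and $j\ge1$,
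$$
S_2(t-t_j)\big[\min\{\hat v(t_j),R\}\chi_{B(0,R)}\big]\le v_y(t)\le\hat v(t).
$$
As $R\to\infty$, the left side increases to $S_2(t-t_j)\hat v(t_j)$. As $L\to\infty$, this tends to $\hat v(t)$ almost everywhere, since $\hat v$ is lower semicontinuous.

Thus the functions $v_y$ approximate $\hat v$, and hence $\bar v$, locally in measure. By Lemma 5.1, $\bar z$ is a limit in $X$ of such pairs $y$.

*Step 3: removal of the jumps.* Fix $y$ and $T'\in(t_{L-1},T)$. In this step the last time interval is cut off at $T'$. We construct a solution $z$ close to $y$.

Put $z:=y$ on $(0,t_1]$. Suppose that $z(t_j)$ is sufficiently close to $y(t_j)$ in $L^\infty$. By Lemma 2.2, the datum $z(t_j)+(0,\eta_j)$ has a bounded solution on the next interval, uniformly close to $y$. By Theorem 1.2, we can approximate that solution by a solution with datum $z(t_j)$. We use the latter to continue $z$.

There are finitely many steps, so the tolerances can be chosen backwards from the last one. For any $\varepsilon>0$, we obtain a solution $z$ in $\mathbb R^N\times(0,T']$ with datum $(\mu,\nu)$ such that
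$$
\|z(t)-y(t)\|_\infty\le\varepsilon\qquad\text{for }t\in(0,T']\setminus\bigcup_j(t_j,t_j+\varepsilon).
$$
For small $\varepsilon$ we have $z(T')\le\hat z(T')+\varepsilon$. So, by (S3) and (S1), $z$ extends to an element of $\mathcal S$.

Let $\varepsilon\to0$ and $T'\to T$. By Lemma 5.1, $y\in\overline{\mathcal S}$. This proves assertion 1.

*Step 4: Baire category.* The space $\mathcal R$ is a complete metric space. For a continuous compactly supported $\varphi\ge0$, the functional
$$
z\mapsto\iint\varphi\,\big(v-S_2(t)\nu-K_2u^q\big)\,dx\,dt=\iint\varphi\,K_2h\,dx\,dt
$$
is nonnegative on $\mathcal R$. It is upper semicontinuous by Fatou's lemma. The set $\mathcal S$ is the common zero set of countably many such functionals. Hence $\mathcal S$ is a dense $G_\delta$ subset of $\mathcal R$.

Let $Q$ be an open cylinder compactly contained in $\mathbb R^N\times(0,T)$. We claim that the elements of $\mathcal R$ with $h(Q)>0$ are dense.

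In Step 2, we have $\sigma'>1$, $\hat u>0$ and $y\le\hat z$. Therefore $\hat v(t_j)>v_y(t_j)$ everywhere. Also $\hat v(t_j)$ is finite almost everywhere, by (2.2). So, for large $L$ and then large $R$, one of the measures $\eta_j\otimes\delta_{t_j}$ charges $Q$. This proves the claim.

For $k\in\mathbb N$, the set
$$
\mathcal F_{Q,k}:=\{z\in\mathcal R:\ u\le k\text{ a.e. in }Q\}
$$
is closed. Any interior point of it is a limit of solutions belonging to $\mathcal F_{Q,k}$. By dominated convergence, such a point satisfies $\partial_tv-D_2\Delta v=u^q$ in $\mathcal D'(Q)$, that is, $h(Q)=0$. By the claim, $\mathcal F_{Q,k}$ has empty interior.

Taking a countable basis of cylinders, we conclude that, for a residual set of solutions, $u$ is essentially unbounded in every open set. If $v$ were essentially bounded in a cylinder, the first equation would make $u$ locally bounded there. Assertion 2 follows. $\square$

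### 5.3. Proofs of the corollaries

**Proof of Corollary 1.1.** By Theorem 1.1, (a) implies (b), (c) and (d).

Now let $\beta\le N/2$. Apply Theorem 1.2 with $z_0=0$, a small $\eta\ne0$, and a small $\varepsilon$. We obtain a nonzero regular solution with zero datum. So (b) and (c) fail.

Let $(\mu,\nu)$ be strictly admissible, and let $\bar z$ be a $\sigma$-supersolution with $\sigma>1$. By Lemma 2.3, the minimal solution $z$ is regular. Fix $0<t_0<t_1<T$.

Take a small $\eta\ne0$ in $L_c^+$. By (S3) and Lemmas 2.2 and 2.3, the datum $z(t_0)+\eta e$ has a bounded solution on $(t_0,t_1]$. This solution lies below $\bar z+\zeta$, which is a $\sigma'$-supersolution with $\sigma'>1$.

Theorem 1.2 approximates it by a solution with datum $z(t_0)$ that is different from $z$. By (S3), the approximating solution extends up to time $T$. By the uniqueness of bounded solutions, it is unbounded as $t\downarrow t_0$.

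Joining it to $z$ on $(0,t_0]$ gives a solution with datum $(\mu,\nu)$ whose regularity first fails at $t_0$. So (d) fails, and distinct values of $t_0$ give distinct solutions. $\square$

**Proof of Corollary 1.2.** Take $p=q$ and $D_1=D_2=1$, and work only with pairs whose two components are equal. Since $e_\varepsilon=(\frac12,\frac12)$, all the constructions in Section 4 preserve this symmetry. In Section 5.2, we add the same jump $\eta_j$ to both components.

Lemma 2.1 and (5.1) remain valid. By (5.1) with some $r>1$, convergence in measure implies convergence in $L^1_{\rm loc}$. Closedness follows from the last paragraph of the proof of Lemma 5.1. Steps 1–4 of Section 5.2 then apply unchanged. $\square$

## 6. Discussions

*Cases (D), (E) and (F).* The solutions constructed in [10, Theorems 1.2, 1.5 and 1.6] are the only solutions with their data. No integrability or decay assumption is needed for this conclusion.

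*Cases (A), (B) and (C).* Theorem 1.2 with $z_0=0$ and small $\eta$ gives nonzero classical solutions with zero trace for which $\sup_{0<t\le T}[z]_t$ is arbitrarily small. In case (A), this is the $L^\infty$ part of the estimates in [10, Theorem 1.1]. That part alone therefore does not define a uniqueness class, even with a small constant.

Any datum that satisfies the smallness condition of [10, Theorem 1.1, 1.3 or 1.4] with strict inequality is strictly admissible. Corollary 1.1 applies to it, and so does Theorem 1.3 if $p<q$. The asymmetry in Theorem 1.3 is intrinsic: by (5.1), no defect can appear in the first equation when $p<q$.

*What is not proved.* Three questions remain open here.

1. We do not treat data that are admissible but not strictly admissible.
2. For $p=q$, we identify the closure of the solution set only in the scalar setting.
3. Theorem 1.2 gives nonuniqueness among regular solutions only for bounded data. For singular data, the additional solutions we construct are singular at some positive time.
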